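\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
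\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[3D fluid--membrane interaction]{Three-Dimensional Navier--Stokes Flow Coupled to a Nonlinear Membrane without Bending: Global Existence of Weak Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global finite-energy weak solutions for a three-dimensional incompressible viscous fluid lying beneath an elastic membrane. The membrane has inertia, has neither bending stiffness nor damping, and obeys a quasilinear wave equation. Its graph is the moving boundary of the fluid. The stored energy may be any even, convex $C^1$ function of the slope that satisfies an integral lower bound forcing the graph to be continuous. No upper bound on its growth is needed. This covers the nonlinear Koiter membrane energy of a flat wall, all powers $p>2$, and exponential laws. The data may be arbitrarily large, and the solutions continue through any contact with the bottom. We also show that weak solutions with bending converge, along subsequences, to membrane solutions as the bending stiffness vanishes. The construction starts from an energy-consistent convolution of the moving geometry, an idea taken from recent work on Navier--Stokes--Biot coupling, and then removes all regularization. The main new estimate shows that the fluid load on the membrane is an arbitrarily small multiple of a top-order term plus compact terms. It allows us to identify the nonlinear stress by convex duality.
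\end{abstract}

\maketitle

\section{Introduction}

Vessel walls, capsules and thin polymer sheets resist stretching far more strongly than bending. When such a wall confines a viscous fluid, it is natural to model it as a membrane, whose elastic energy depends only on first derivatives of the displacement.

In this article, we prove the existence of global weak solutions for the resulting fluid-structure interaction (FSI) problem in three dimensions. The fluid obeys the Navier--Stokes equations in the region $0<z<h(t,x)$, and the height $h$ of the membrane solves
\begin{equation}\label{eq:intro}
 \rho\,\partial_{tt}h-\dv W'(\nabla h)=F,
\end{equation}
where $F$ is the load exerted by the fluid. The model case is $W(a)=|a|^4$, the nonlinear Koiter membrane energy of a flat wall under transverse displacements.

The weak solution theory for three-dimensional fluids with a thin moving wall has so far relied on bending. It began with damped plates \cite{CDEG} and was extended to undamped plates \cite{Gra} and linear Koiter shells \cite{LR}; see \cite{MR} for a recent result with slip. The two works closest to ours concern nonlinear walls. Muha and \v{C}ani\'c \cite{MC15} treat the nonlinear Koiter membrane energy of a cylinder after adding a linear fourth-order term, which makes the wall equation semilinear. Muha and Schwarzacher \cite{MS} treat the full nonlinear Koiter shell for as long as its energy is coercive in $H^2$, and they name membrane energies as a direction for future work. Without bending, there are results for \emph{linear} wave equations, such as local strong solutions for a two-dimensional fluid \cite{GHL}, and the analysis of a model with a fixed interface \cite{KC}.

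Most of these results stop when the wall touches another part of the boundary. For a two-dimensional fluid under a beam, Casanova, Grandmont and Hillairet \cite{CGH} construct weak solutions regardless of contact, and Liu \cite{Liu} excludes contact for strong solutions. For plates over a three-dimensional fluid, contact is excluded in \cite{BKLM} under a bound on the initial energy. All three papers assume positive bending stiffness.

Dropping the bending term causes two difficulties. First, the stress $W'(\nabla h)$ is a nonlinear function of the highest derivative controlled by the energy. For quasilinear wave equations this is commonly handled by adding the damping $-\Delta\dt h$ and using monotonicity, see e.g.\ \cite{KR}. Here the only dissipation is in the fluid, and it does not control $\nabla\dt h$. Second, the interface is merely continuous and may touch the bottom, so the equations cannot be pulled back to a reference domain.

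Our starting point is the regularization used by Brandt, \v{C}ani\'c and Muha \cite{BCM}, following Kuan, \v{C}ani\'c and Muha \cite{KCM}, for a fluid coupled to a Biot medium. There, too, the displacement solves a second-order equation and is too rough to define a change of variables. They convolve it in the terms that need this, in a way that preserves the energy identity, and solve the regularized problem. We apply this principle to \eqref{eq:intro}, together with an auxiliary higher-order term. Unlike in \cite{BCM}, we then remove the regularization at the level of finite energy. This takes two further steps.

The first is compactness of the velocities. We describe a solenoidal field by its horizontal part, which takes over the role of the stream function in \cite{CGH}. A vertical shift of the horizontal part gives test functions that are common to all nearby domains. This is a variant of the squeezing arguments of \cite{CDEG,MC19,BCM}, and it needs only uniform convergence of the interfaces.

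The second is the identification of the stress. Where $h$ oscillates by at most $\eps$, a membrane test function $\psi$ can be lifted to the fluid so that $\nabla\psi$ acts only in a layer of thickness $4\eps$. The top-order part of the fluid load is then of size $\sqrt\eps$, see Lemma~\ref{lem:load}. Testing with monotone functions of $h$ gives equi-integrability of the stress, and the monotonicity method of Minty \cite{Min}, in its convex duality form, identifies the limit. The general idea that fluid viscosity supplies compactness to an undamped wall is due to \cite{Gra} and was developed in \cite{MS}.

To our knowledge, this is the first existence theorem for weak solutions of a three-dimensional moving-boundary fluid--membrane problem with neither bending nor structural damping, even for short times. The linear wave equation is not covered: it misses our hypothesis by a logarithmic factor.

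Section~\ref{sec:model} describes the model, and Section~\ref{sec:weak} contains the notion of solution and the main results. The regularized problem is treated in Section~\ref{sec:reg}. Sections~\ref{sec:bounds} and~\ref{sec:comp} provide the uniform bounds and the compactness arguments. The limits are taken in Section~\ref{sec:limit}, and Section~\ref{sec:concl} lists what remains open.

\section{The fluid--membrane interaction problem}\label{sec:model}

Let $\T$ be a flat two-dimensional torus, and denote points of $\T\times\R$ by $(x,z)$. The base $G$ of the cavity is either $\T$ (the periodic case) or a Lipschitz domain in $\T$, such as a square (the case of rigid side walls). For a continuous function $h\ge0$ on $\T$, we set
\[
 \Omega_h=\{(x,z):x\in G,\ 0<z<h(x)\},\qquad
 \Omega_h^\sharp=\{(x,z):x\in \T,\ 0<z<h(x)\}.
\]

\subsection{The membrane subproblem}
The height $h$ satisfies \eqref{eq:intro} in $G$, with a density $\rho>0$. Throughout the paper we assume:
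\begin{enumerate}[label=\textbf{W\arabic*}:]
\item $W\in C^1(\R^2)$ is convex and even, and $W(0)=0$.
\item $W(a)\ge\Phi(|a|)$ for a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
 \int_{r_0}^\infty\frac{r}{\Phi(r)}\dd r<\infty\quad\text{for some }r_0>0.
\end{equation}
\end{enumerate}
Examples are the prestressed Koiter membrane $\tau|a|^2+|a|^4$ with $\tau\ge0$, the powers $|a|^p$ with $p>2$, the Fung-type law $\exp(|a|^4)-1$, and $|a|^2\log^{\gamma}(e+|a|)$ with $\gamma>1$. Condition \eqref{eq:Phi} is the sharp condition under which functions of two variables with gradient in the Orlicz space $L^\Phi$ are continuous \cite{Cia}.

Since $r/\Phi(r)$ is nonincreasing and integrable at infinity, we have
\begin{equation}\label{eq:superquad}
 W(a)/|a|^2\to\infty\quad\text{as }|a|\to\infty.
\end{equation}
The conjugate $W^*(s)=\sup_a(s\cdot a-W(a))$ is convex, even and nonnegative. It is superlinear because $W$ is finite. We will often use that
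\begin{equation}\label{eq:fenchel}
 |s\cdot a|\le W(a)+W^*(s),\qquad s\cdot a=W(a)+W^*(s)\iff s=W'(a).
\end{equation}

For $\beta\in[0,1]$ and $k\in\{2,3\}$, we also consider the energy
\[
 \cE_\beta(h)=\int_\T W(\nabla h)+\frac\beta2|\nabla^kh|^2\dd x,
\]
which adds $\beta(-\Delta)^kh$ to the left-hand side of \eqref{eq:intro}. The choice $k=2$ is the usual bending term, and $k=3$ is used in our construction.

\subsection{The fluid subproblem}
The velocity $u$ and the pressure $\pi$ of a fluid with unit density and viscosity $\nu>0$ satisfy
\[
 \dt u+(u\cdot\nabla)u=\dv\mathbb S,\qquad \dv u=0,\qquad
 \mathbb S=\nu(\nabla u+\nabla u^\top)-\pi I\qquad\text{in }\Omega_{h(t)}.
\]

\subsection{Coupling conditions}
At $z=h(t,x)$ we impose the kinematic and dynamic conditions
\[
 u=\dt h\,e_3,\qquad F=-\mathbb S\,(-\nabla h,1)^\top\cdot e_3 .
\]

\subsection{The boundary and initial conditions}
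The velocity vanishes on the bottom and on the side walls, and $h(t)=h_0$ on $\T\setminus G$. The initial values of $h$, $\dt h$ and $u$ are given by
\begin{equation}\label{eq:data}
 0\le h_0\in C(\T)\cap H^1(\T),\quad \cE_\beta(h_0)<\infty,\qquad
 \zeta_0\in L^2(\T),\qquad u_0\in L^2(\Omega_{h_0})^3 .
\end{equation}
We extend $u_0$ by zero and put $E_0=\frac12\|u_0\|_{L^2}^2+\frac\rho2\|\zeta_0\|_{L^2}^2+\cE_\beta(h_0)$. The coupled problem is denoted by $(\mathrm P_\beta)$. The membrane problem is $(\mathrm P_0)$.

\section{Definition of a weak solution and main results}\label{sec:weak}

\subsection{Velocity fields on a continuous subgraph}
For $w\in H^1(\T\times\R)^2$ with bounded support in $\{z\ge0\}$, define
\[
 \cL w=\Bigl(w,\,-\int_{-\infty}^z\dv_xw(x,s)\dd s\Bigr),\qquad
 \cT w=-\int_\R\dv_xw(x,s)\dd s .
\]
The field $\cL w$ is solenoidal and vanishes for $z\le 0$, and $\cT w$ has mean zero. The velocity space is
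\[
 \cV(h)=\bigl\{u=\cL w:\ w\in H^1(\T\times\R)^2,\ w=0\text{ a.e.\ outside }\Omega_h,\ u\in H^1(\Omega_h^\sharp)^3\bigr\}.
\]
Let $u=\cL w\in\cV(h)$. For a.e.\ $x$, the function $u(x,\cdot)$ is absolutely continuous, vanishes for $z\le0$, and equals $\cT w(x)e_3$ for $z\ge h(x)$. It vanishes identically for a.e.\ $x\notin G$. Thus $\cV(h)$ encodes incompressibility and the no-slip conditions, and the kinematic condition becomes $\dt h=\cT w$. Above the membrane, $u$ is the vertical extension used in \cite{CDEG,CGH}. We write
\begin{equation}\label{eq:D}
 D(x)=\Bigl(\int_0^{h(x)}|\nabla u(x,z)|^2\dd z\Bigr)^{1/2},
 \qquad\text{so that}\quad \|D\|_{L^2(\T)}=\|\nabla u\|_{L^2(\Omega_h)}.
\end{equation}

Let $d(x,z)=\min\{z,\dist(x,\T\setminus G)\}$, with $d=z$ if $G=\T$. For small $\eps>0$, choose a smooth function $0\le\vartheta_\eps\le1$ with $\vartheta_\eps=0$ on $\{d\le\eps\}$, $\vartheta_\eps=1$ on $\{d\ge3\eps\}$ and $|\nabla\vartheta_\eps|\le C/\eps$. Set
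\[
 S_\eps w(x,z)=\vartheta_\eps(x,z)\,w(x,z+\eps).
\]

\begin{lem}\label{lem:shift}
Let $w\in H^1(\T\times\R)^2$ vanish a.e.\ outside $\Omega_h$. Then $S_\eps w$ is supported in $\{d\ge\eps,\ z\le h-\eps\}$, and
\[
 \|\nabla S_\eps w\|_{L^2}\le C\|\nabla w\|_{L^2},\qquad
 \|S_\eps w-w\|_{L^2}\le C\eps\|\nabla w\|_{L^2},
\]
where $C$ depends only on $G$. In particular, $w\in H^1_0(\Omega_h)^2$.
\end{lem}

\begin{proof}
The support property is clear. We have $\|w(\cdot,\cdot+\eps)-w\|_{L^2}\le\eps\|\partial_zw\|_{L^2}$. Hardy's inequality on the half-line and on the Lipschitz domain $G$ gives $\|w\|_{L^2(\{d\le3\eps\})}\le C\eps\|\nabla w\|_{L^2}$. By the first estimate, the same bound holds for $w(\cdot,\cdot+\eps)$. Both asserted inequalities follow. They show that $S_\eps w\rightharpoonup w$ in $H^1$, and $S_\eps w$ has compact support in $\Omega_h$.
\end{proof}

\subsection{Definition of a weak solution}
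For $T\in(0,\infty]$ and a continuous function $h\ge0$ on $[0,T)\times\T$, consider the relatively open sets
\[
 \cO_h=\{(t,x,z):0\le t<T,\ (x,z)\in\Omega_{h(t)}\},\qquad
 \cP_h=\{(t,x)\in[0,T)\times G:h(t,x)>0\},
\]
and let $\cD(h)=C_c^\infty(\cO_h)^2$. Elements of $\cD(h)$ need not vanish at $t=0$.

\begin{defn}\label{def:weak}
Let the data satisfy \eqref{eq:data}, and let $E\ge E_0$. A pair $(u,h)$ is a \emph{weak solution of $(\mathrm P_\beta)$ on $[0,T)$ with energy bound $E$} if the following hold.
\begin{enumerate}[(a)]
\item The function $h\ge0$ is continuous, $h(0)=h_0$, and $u=\cL w$ with $w\in L^2_{\rm loc}([0,T);H^1(\T\times\R)^2)$. Moreover, $\dt h=\cT w$, and $u(t)\in\cV(h(t))$ for a.e.\ $t$.
\item For a.e.\ $t$,
\begin{equation}\label{eq:energy}
 \frac12\int_{\Omega_{h(t)}}|u(t)|^2+\frac\rho2\int_\T|\dt h(t)|^2+\cE_\beta(h(t))
 +\nu\int_0^t\!\!\int_{\Omega_{h(s)}}|\nabla u|^2\le E .
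\end{equation}
\item The stress $\sigma=W'(\nabla h)$ satisfies $\sigma\cdot\nabla h\in L^1_{\rm loc}(\cP_h)$.
\item For every $\xi\in\cD(h)$, the pair $(\varphi,\psi)=(\cL\xi,\cT\xi)$ satisfies
\begin{equation}\label{eq:weak}
\begin{aligned}
 \int_0^T\!\!\int_\T\bigl(\sigma\cdot\nabla\psi+\beta\nabla^kh:\nabla^k\psi\bigr)
 &=\int_0^T\!\!\int_{\Omega_{h(t)}}\bigl(u\cdot\dt\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi\bigr)\\
 &\quad+\rho\int_0^T\!\!\int_\T\dt h\,\dt\psi+\int_{\Omega_{h_0}}u_0\cdot\varphi(0)+\rho\int_\T\zeta_0\psi(0).
\end{aligned}
\end{equation}
\end{enumerate}
\end{defn}

By \eqref{eq:fenchel}, condition (c) says that $W^*(\sigma)\in L^1_{\rm loc}(\cP_h)$. It implies $\sigma\in L^1_{\rm loc}(\cP_h)$, so all terms in \eqref{eq:weak} are defined.

For smooth solutions, \eqref{eq:weak} follows from the Reynolds transport theorem. As in \cite{CDEG}, the term $\sum_i\int_{\Omega_h}\partial_iu\cdot\nabla\varphi_i$ coming from $\nabla u^\top$ is zero. For $i=1,2$, this holds because $\varphi_i$ has compact support in $\Omega_h$. For $i=3$, it holds because $\partial_zu$ is solenoidal on $\T\times\R$ and vanishes outside $\Omega_h$.

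The next lemma shows that the support condition on $\xi$ can be relaxed. It is not used in the existence proof.

\begin{lem}\label{lem:lip}
Let $(u,h)$ be a weak solution of $(\mathrm P_0)$. Let $\varphi$ be a solenoidal Lipschitz field on $[0,T)\times\T\times\R$ with $\varphi=0$ for $z\le0$ and $\varphi=\psi(t,x)e_3$ for $z\ge h(t,x)$. Suppose that $\varphi$ vanishes for $(t,x)$ outside a compact set $K\subset[0,T)\times G$, and that $\sigma$ is integrable near $K$. Then \eqref{eq:weak} holds for $(\varphi,\psi)$.
\end{lem}

\begin{proof}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. The field $\xi_\eps=\vartheta(z/\eps)(\varphi_1,\varphi_2)(t,x,z+\eps)$ has compact support in $\cO_h$, and
\[
 \cL\xi_\eps=\vartheta(z/\eps)\varphi(t,x,z+\eps)-e_3\int_0^z\eps^{-1}\vartheta'(s/\eps)\varphi_3(t,x,s+\eps)\dd s .
\]
Since $|\varphi|\le C|z|$, the pairs $(\cL\xi_\eps,\cT\xi_\eps)$ are uniformly Lipschitz and converge uniformly to $(\varphi,\psi)$. The operators $\cL$ and $\cT$ commute with mollification. Hence the same is true after reflecting $\xi_\eps$ evenly in time and mollifying it at a sufficiently small scale, which yields an element of $\cD(h)$. Finally, \eqref{eq:weak} is stable under weak$^*$ convergence of the test functions in $W^{1,\infty}$.
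\end{proof}

If $|W'|\le C(1+W)$, as for the Koiter and power laws, then $\sigma\in L^\infty(0,T;L^1(\T))$. In this case the test functions in Lemma~\ref{lem:lip} need not vanish near the contact set.

\subsection{Main results}
We call $(u_0,\zeta_0)$ \emph{compatible} if it is a limit in $L^2(\Omega_{h_0})^3\times L^2(\T)$ of pairs $(\cL\xi,\cT\xi)$ with $\xi\in C_c^\infty(\Omega_{h_0})^2$. By Lemma~\ref{lem:shift}, this holds in particular if $u_0=\cL w_0\in\cV(h_0)$ and $\zeta_0=\cT w_0$.

\begin{thm}[Global existence]\label{thm:main}
Assume \textbf{W1} and \textbf{W2}, and let the data satisfy \eqref{eq:data} with $\beta=0$. Then the membrane problem $(\mathrm P_0)$ has a weak solution on $[0,\infty)$ with energy bound $E_0$. Moreover:
\begin{enumerate}[(i)]
\item If $\min h_0>0$, then $h>0$ up to a time $T_*>0$ that depends on the data only through $E_0$ and $\min h_0$.
\item If $(u_0,\zeta_0)$ is compatible, then $(\one_{\Omega_{h(t)}}u(t),\dt h(t))\to(u_0,\zeta_0)$ strongly in $L^2$ as $t\to0$ outside a null set.
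\end{enumerate}
\end{thm}

\begin{thm}[Stability and vanishing bending]\label{thm:stab}
Assume \textbf{W1} and \textbf{W2}, fix $k\in\{2,3\}$, and let $\beta_n\in[0,1]$ tend to zero. Let $(u_n,h_n)$ be weak solutions of $(\mathrm P_{\beta_n})$ on $[0,T)$ with energy bounds $E_n\to E<\infty$. Suppose that their data satisfy $h_{0,n}\to h_0$ strongly and $(u_{0,n},\zeta_{0,n})\rightharpoonup(u_0,\zeta_0)$ weakly in $L^2$. Then there is a weak solution $(u,h)$ of $(\mathrm P_0)$ with the limit data and energy bound $E$ such that, along a subsequence and for all $T'<T$,
\begin{enumerate}[(i)]
\item $h_n\to h$ uniformly on $[0,T']\times\T$,
\item $\one_{\cO_{h_n}}u_n\to\one_{\cO_h}u$ and $\dt h_n\to\dt h$ strongly in $L^2(0,T';L^2)$,
\item $W'(\nabla h_n)\rightharpoonup W'(\nabla h)$ weakly in $L^1_{\rm loc}(\cP_h)$.
\end{enumerate}
If $W$ is strictly convex, then also $\nabla h_n\to\nabla h$ strongly in $L^2_{\rm loc}(\cP_h)$.
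\end{thm}

The initial slopes are not assumed to converge strongly. For strictly convex $W$, the fluid therefore removes oscillations of the slope instantly, away from contact.

\section{The regularized problem}\label{sec:reg}

In this section, $k=3$ and $\beta\in(0,1]$ are fixed, and $h_0\ge0$ is smooth. Let $R_\delta$ denote convolution in $x$ with a smooth, even, nonnegative kernel of mass one supported in $\{|x|\le\delta\}$. It is a symmetric contraction on $L^2$, and it commutes with $\cL$ and $\cT$.

Following the principle of \cite{BCM,KCM}, we let the geometry move with a convolved velocity. The inertia of the membrane is carried by a new unknown $V$, and
\[
 \dt h=\cT w=R_\delta V .
\]
The test functions are coupled in the same way: the trace of $\varphi$ on the membrane is $(R_\delta\psi)e_3$. Hence $(u,V)$ is a test pair, and the energy identity survives. We also add a barrier and use the energy
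\[
 \cE_{\beta,\delta}(h)=\cE_\beta(h)+\delta\int_\T h^{-2}.
\]
The regularized momentum balance reads $\Res(t;\varphi,\psi)=0$, where
\begin{align*}
 N(\varphi,\psi)&=\int_{\Omega_h}\bigl(u\cdot\dt\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi\bigr)
 +\rho\int_\T V\dt\psi-\langle\cE_{\beta,\delta}'(h),R_\delta\psi\rangle,\\
 \Res(t;\varphi,\psi)&=\Bigl(\int_{\Omega_h}u\cdot\varphi+\rho\int_\T V\psi\Bigr)(t)
 -\int_{\Omega_{h_0}}u_0\cdot\varphi(0)-\rho\int_\T\zeta_0\psi(0)-\int_0^tN(\varphi,\psi)\dd s .
\end{align*}
Since we will let $\delta\to0$, it is enough to solve it up to an error of size $\delta$.

\begin{prop}\label{prop:reg}
For each $\delta\in(0,1)$ there are $h>0$, $V$ and $u=\cL w$ on $[0,1/\delta]$, smooth in space and $C^1$ in time, with $h(0)=h_0+\delta^{1/4}$, $u(t)\in\cV(h(t))$ and $\dt h=\cT w=R_\delta V$, such that
\begin{equation}\label{eq:regenergy}
 \frac12\int_{\Omega_{h(t)}}|u|^2+\frac\rho2\int_\T V^2+\cE_{\beta,\delta}(h(t))
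 +\nu\int_0^t\!\!\int_{\Omega_{h(s)}}|\nabla u|^2\le E_0+|\T|\delta^{1/2}.
\end{equation}
Moreover, whenever $\xi$ and $R_\delta\xi$ belong to $\cD(h)$,
\begin{equation}\label{eq:res}
 \sup_{0\le t\le1/\delta}|\Res(t;\cL R_\delta\xi,\cT\xi)|\le\delta\|\xi\|_{C^7}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The reference configuration.} For smooth $h>0$ and $\hat\xi\in C_c^\infty(G\times(0,1))^2$, put $\Pi_h\hat\xi(x,z)=h^{-1}\hat\xi(x,z/h)$. Then $\cT\Pi_h\hat\xi=\cT\hat\xi$ and
\begin{equation}\label{eq:piola}
 (\cL\Pi_h\hat\xi)_3=(\cL\hat\xi)_3(x,z/h)+zh^{-2}\nabla h\cdot\hat\xi(x,z/h),
\end{equation}
so $\cL\Pi_h\hat\xi$ is the Piola transform of $\cL\hat\xi$. Let
\[
 Y=\{(\hat\xi,\psi)\in C_c^\infty(G\times(0,1))^2\times C^\infty(\T):\cT\hat\xi=R_\delta\psi\},
\]
and let $\|\cdot\|_j$ be the norm of $H^j(\T\times(0,1))^2\times H^j(\T)$. Choose an orthonormal basis $(\hat\xi_i,\psi_i)_{i\ge1}\subset Y$ of the closure of $Y$ in $\|\cdot\|_4$. Let $P_m$ be the orthogonal projection onto the span $Y_m$ of its first $m$ elements. By Rellich's theorem,
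\begin{equation}\label{eq:rellich}
 \epsilon_m:=\sup\{\|y-P_my\|_4:y\in Y,\ \|y\|_5\le1\}\to0 .
\end{equation}

\emph{Step 2: A finite-dimensional system.} We look for $a\colon[0,1/\delta]\to\R^m$, and set $\varphi_i=\cL\Pi_h\hat\xi_i$ and
\[
 h=h_0+\delta^{1/4}+\sum_{i\le m}a_iR_\delta\psi_i,\qquad
 V=\sum_{i\le m}\dot a_i\psi_i,\qquad u=\sum_{i\le m}\dot a_i\varphi_i .
\]
The kinematic relations hold by construction. We require
\begin{equation}\label{eq:ode}
 \frac{\mathrm d}{\mathrm dt}\Bigl(\int_{\Omega_h}u\cdot\varphi_i+\rho\int_\T V\psi_i\Bigr)=N(\varphi_i,\psi_i),\qquad i=1,\dots,m .
\end{equation}
We take $a(0)=0$. We choose $\dot a(0)$ so that $(u,V)(0)$ is the orthogonal projection of $(u_0,\zeta_0)$ onto the span of the pairs $(\varphi_i(0),\psi_i)$, with respect to the scalar product in \eqref{eq:ode}. On the open set where $h>0$, system \eqref{eq:ode} has the form $A(a)\ddot a=f(a,\dot a)$, with $A$ and $f$ continuous and $A$ a positive definite Gram matrix. Peano's theorem gives a local solution.

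Multiplying \eqref{eq:ode} by $\dot a_i$ and summing, we find
\[
 \frac{\mathrm d}{\mathrm dt}\Bigl(\int_{\Omega_h}|u|^2+\frac\rho2\int_\T V^2+\cE_{\beta,\delta}(h)\Bigr)+\nu\int_{\Omega_h}|\nabla u|^2
 =\int_{\Omega_h}(\dt+u\cdot\nabla)\frac{|u|^2}2
 =\frac{\mathrm d}{\mathrm dt}\int_{\Omega_h}\frac{|u|^2}2 .
\]
The last equality holds because $\Omega_h$ moves with the solenoidal field $u$. This proves \eqref{eq:regenergy}.

\emph{Step 3: Bounds on the geometry.} Since $\dt h=R_\delta V$, all spatial derivatives of $h$ and $\dt h$ are bounded for $t\le1/\delta$, independently of $m$. If $\Lambda$ is such a bound for $|\nabla h|$, then
\[
 \int_\T h^{-2}\ge\int_{|y|<r}(\min h+\Lambda|y|)^{-2}\dd y
\]
for a fixed small $r>0$. The right-hand side diverges as $\min h\to0$. Hence \eqref{eq:regenergy} gives $h\ge c_\delta>0$, independently of $m$. Thus $a$ stays in a compact subset of the set where $h>0$, and \eqref{eq:regenergy} bounds $\dot a$. The solution therefore extends to $[0,1/\delta]$.

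\emph{Step 4: The residual.} Below, $C_\delta$ is independent of $m$. For a $C^1$ curve $y=(\hat\xi,\psi)$ in $Y$, write $\Res(t;y)=\Res(t;\cL\Pi_h\hat\xi,\psi)$. By \eqref{eq:ode} and the choice of $\dot a(0)$, this vanishes if $y$ takes values in $Y_m$. By \eqref{eq:piola}, Step~3, \eqref{eq:regenergy} and the embedding $H^4\subset C^2$,
\[
 |\Res(t;y)|\le C_\delta\sup_s\bigl(\|y(s)\|_4+\|\dt y(s)\|_4\bigr).
\]
Given $\xi$ as in the statement, take $y=(\Pi_h^{-1}R_\delta\xi,\cT\xi)$. Then $y$ and $\dt y$ take values in $Y$, and Step~3 gives $\|y\|_5+\|\dt y\|_5\le C_\delta\|\xi\|_{C^7}$. Consequently,
\[
 |\Res(t;y)|=|\Res(t;y-P_my)|\le C_\delta\epsilon_m\|\xi\|_{C^7}.
\]
By \eqref{eq:rellich}, we obtain \eqref{eq:res} upon choosing $m=m(\delta)$ large.
\end{proof}

\section{Approximate solutions: uniform bounds and weak convergence}\label{sec:bounds}

We will take two limits, first $\delta\to0$ and then $\beta\to0$. The following setting covers both. Let $T<\infty$. We call $(u_n,h_n)$, with $u_n=\cL w_n$, a \emph{bounded sequence} if
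\begin{itemize}
\item each pair satisfies Definition~\ref{def:weak}(a) on $[0,T]$, with $\int_\T h_n(0)$ bounded in $n$, and
\item \eqref{eq:energy} holds with $\beta=0$ and a common constant $E$.
\end{itemize}
No momentum equation is assumed. We write $\zeta_n=\dt h_n$ and $\one_n=\one_{\cO_{h_n}}$, and define $D_n$ by \eqref{eq:D}.

\begin{lem}\label{lem:modulus}
For a bounded sequence, there is a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $E$, $\Phi$ and $\T$, such that for small $r>0$
\begin{equation}\label{eq:modulus}
 |h_n(t,x)-h_n(t,x')|\le\omega(|x-x'|),\qquad
 |h_n(t,x)-h_n(s,x)|\le2\omega(r)+C\sqrt{E/\rho}\,\frac{|t-s|}r .
\end{equation}
Moreover, $h_n\le M-1$ for a constant $M$ independent of $n$.
\end{lem}

\begin{proof}
This is the classical embedding discussed in \cite{Cia}; we include the short argument. The conjugate of $\Phi$ is $\Phi^*(s)=\int_0^\infty(s-\Phi'(r))_+\dd r$. We have $\int_1^\infty(s-b)_+s^{-3}\dd s\le\min\{1,1/(2b)\}$ for $b\ge0$, and $\Phi'(r)\ge\Phi(r)/r$. Hence \eqref{eq:Phi} gives $\int_1^\infty\Phi^*(s)s^{-3}\dd s<\infty$.

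Let $f$ be continuous with $\int_\T\Phi(|\nabla f|)\le E$, let $B$ be a disc of radius $r$, and let $f_B$ be the mean of $f$ over $B$. For $x\in B$ and $\lambda>0$, the standard potential estimate and Young's inequality give
\[
 |f(x)-f_B|\le C\int_B\frac{|\nabla f(y)|}{|x-y|}\dd y
 \le\frac{CE}\lambda+\frac C\lambda\int_{|y|<2r}\Phi^*\Bigl(\frac\lambda{|y|}\Bigr)\dd y
 \le\frac{CE}\lambda+C\lambda\int_{\lambda/(2r)}^\infty\frac{\Phi^*(s)}{s^3}\dd s .
\]
The infimum over $\lambda$ tends to zero as $r\to0$. This proves the first estimate for a.e.\ $t$, and hence for all $t$. The second follows by comparing $h_n$ with its mean over a disc of radius $r$ and using the $L^2$ bound on $\zeta_n$. The upper bound follows because $\int_\T h_n$ is constant in time.
\end{proof}

Set $\Sigma=\T\times(0,M)$.

\begin{lem}\label{lem:weakconv}
Every bounded sequence has a subsequence along which $h_n\to h$ uniformly, $w_n\rightharpoonup w$ in $L^2(0,T;H^1_0(\Sigma)^2)$, and
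\[
 \one_nu_n\rightharpoonup\one_{\cO_h}u,\qquad \one_n\nabla u_n\rightharpoonup\one_{\cO_h}\nabla u,\qquad
 \zeta_n\rightharpoonup\zeta:=\dt h,\qquad\nabla h_n\rightharpoonup\nabla h
\]
weakly in $L^2$ in space and time, where $u=\cL w$. The limit satisfies Definition~\ref{def:weak}(a). If the sequence satisfies \eqref{eq:energy} for a fixed $\beta\ge0$ with right-hand sides tending to $E'$, then the limit satisfies it with right-hand side $E'$.
\end{lem}

\begin{proof}
Uniform convergence follows from Lemma~\ref{lem:modulus} and the Arzel\`a--Ascoli theorem. It implies $\one_n\to\one_{\cO_h}$ a.e., so $w$ vanishes a.e.\ outside $\cO_h$. The operators $\cL$ and $\cT$ are bounded from $H^1_0(\Sigma)^2$ to $L^2(\Sigma)^3$ and $L^2(\T)$, respectively, which gives the limits of $\one_nu_n$ and $\zeta_n$. The slopes are bounded in $L^2$ by \eqref{eq:superquad}.

Every compact subset of $\{0<z<h\}$ lies in $\{0<z<h_n\}$ for large $n$. Hence the weak limit of $\one_n\nabla u_n$ equals $\nabla u$ on $\{0<z<h\}$, and it vanishes a.e.\ outside $\cO_h$. In particular, $u(t)\in\cV(h(t))$ for a.e.\ $t$. For the last claim, integrate \eqref{eq:energy} against a nonnegative function of time and use weak lower semicontinuity of convex functionals.
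\end{proof}

\section{Approximate solutions: compactness arguments}\label{sec:comp}

\subsection{Compactness for the fluid and membrane velocities}
We first control horizontal translations of the vertical velocity.

\begin{lem}\label{lem:transl}
Let $0\le h\le M$ have modulus of continuity $\omega$, and let $u=\cL w\in\cV(h)$. For small $y\in\R^2\setminus\{0\}$, put $\eps=\omega(|y|)+|y|$, and let $\tau_y$ be translation by $y$ in the variable $x$. Then
\[
 \|\tau_y\cT w-\cT w\|_{L^2(\T)}^2+\|\tau_y(\one_{\Omega_h}u_3)-\one_{\Omega_h}u_3\|_{L^2(\Sigma)}^2
 \le C(M)\,\eps\,\|\nabla u\|_{L^2(\Omega_h)}^2 .
\]
\end{lem}

\begin{proof}
Fix $z\in(0,M]$ and let $b=\min\{z,h\}$. Then $u_3(x,z)=u_3(x,b(x))$ and $|b(x+y)-b(x)|\le\eps$. For $s\in(b(x)-2\eps,b(x)-\eps)$, integration along vertical lines gives
\[
 |u_3(x,z)-u_3(x,s)|^2\le2\eps D(x)^2,\qquad |u_3(x+y,z)-u_3(x+y,s)|^2\le3\eps D(x+y)^2 .
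\]
If $s>0$, the segment from $(x,s)$ to $(x+y,s)$ lies in $\Omega_h^\sharp$. If $s\le0$, then $u_3$ vanishes at both ends. Integrating along the segment and averaging over $s$, we obtain for a.e.\ $x$
\[
 |u_3(x+y,z)-u_3(x,z)|^2\le C\eps\bigl(D(x)^2+D(x+y)^2\bigr)+\frac{C|y|^2}\eps\int_0^1D(x+\lambda y)^2\dd\lambda .
\]
Thus $\|\tau_yu_3(\cdot,z)-u_3(\cdot,z)\|_{L^2(\T)}^2\le C\eps\|D\|_{L^2}^2$. For $z=M$, this is the bound for $\cT w$. For the other term, integrate in $z$. It remains to observe that on each vertical line, $\tau_y\one_{\Omega_h^\sharp}$ and $\one_{\Omega_h^\sharp}$ differ on an interval of length at most $\eps$, that $|u_3(x,z)|^2\le MD(x)^2$, and that $\one_{\Omega_h}u_3=\one_{\Omega_h^\sharp}u_3$ a.e.
\end{proof}

For $\xi\in H^1_0(\Sigma)^2$, define the momentum
\[
 m_n(t;\xi)=\int_{\Omega_{h_n(t)}}u_n(t)\cdot\cL\xi+\rho\int_\T\zeta_n(t)\cT\xi ,
\]
and define $m(t;\xi)$ in the same way for the limit.

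\begin{prop}\label{prop:comp}
Let a bounded sequence converge as in Lemma~\ref{lem:weakconv}, and assume:
\begin{enumerate}
\item[\textup{(M)}] For every compact interval $J\subset(0,T)$ and every $\xi\in C_c^\infty(\Sigma)^2$ with $J\times\supp\xi\subset\cO_h$, the sequence $m_n(\cdot;\xi)$ is relatively compact in $L^2(J)$.
\end{enumerate}
Then $\one_nu_n\to\one_{\cO_h}u$ in $L^2((0,T)\times\Sigma)^3$ and $\zeta_n\to\zeta$ in $L^2((0,T)\times\T)$.
\end{prop}

\begin{proof}
We have $m_n(t;w_n(t))=\|\one_nu_n(t)\|_{L^2}^2+\rho\|\zeta_n(t)\|_{L^2}^2$. In view of the weak convergence, it suffices to prove
\begin{equation}\label{eq:norms}
 \int_0^Tm_n(t;w_n(t))\dd t\to\int_0^Tm(t;w(t))\dd t .
\end{equation}

\emph{Step 1: An interpolation bound.} By Fubini's theorem,
\[
 m_n(t;\xi)=\int_\Sigma\bigl(w_n\cdot\xi-p_n\dv_x\xi\bigr),\qquad
 p_n(t,x,z)=\rho\zeta_n(t,x)+\int_z^M(\one_nu_{n,3})(t,x,s)\dd s .
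\]
The functions $p_n$ are bounded in $L^2((0,T)\times\Sigma)$. By Lemma~\ref{lem:transl}, $\|p_n-R_\kappa p_n\|_{L^2}\le\gamma(\kappa)$, where $\gamma(\kappa)=C(\omega(\kappa)+\kappa)^{1/2}$. We integrate by parts in the term containing $R_\kappa p_n$. For $\xi\in L^2(0,T;H^1_0(\Sigma)^2)$, this gives
\begin{equation}\label{eq:interp}
 \Bigl|\int_0^Tm_n(t;\xi(t))\dd t\Bigr|\le C\gamma(\kappa)\|\nabla\xi\|_{L^2}+C_\kappa\|\xi\|_{L^2}.
\end{equation}
The same bound holds for $m$.

\emph{Step 2: Common test functions.} Fix a small $\eps>0$, and let
\[
 Z=\{(t,x,z):0<t<T,\ d(x,z)\ge\eps,\ z\le h(t,x)-\eps/2\}.
\]
The field $S_\eps w$ vanishes outside $Z$, and so does $S_\eps w_n$ for large $n$. Choose $r>0$ with $r+\omega(r)<\eps/2$, and let $j$ be a mollifier on $\T\times\R$ supported in the ball of radius $r$. Then $\{t\}\times\overline{B_r(y)}\subset\cO_h$ for every $(t,y)\in Z$. Put $Aw=j*S_\eps w$. By Lemma~\ref{lem:shift},
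\begin{equation}\label{eq:A}
 \|\nabla(w_n-Aw_n)\|_{L^2}\le C,\qquad\|w_n-Aw_n\|_{L^2}\le C\eps,
\end{equation}
and likewise for $w$. With $\mu_{n,i}(t,y)=m_n(t;j(\cdot-y)e_i)$ for $i=1,2$, we have
\[
 \int_0^Tm_n(t;Aw_n(t))\dd t=\int_Z\mu_n\cdot S_\eps w_n\dd y\dd t .
\]
The functions $\mu_n$ are bounded in $L^\infty(Z)$. Let $\mu$ be the corresponding function for $m$. For fixed $y$, the set $\{t:(t,y)\in Z\}$ is covered by countably many intervals $J$ on which (M) applies with $\xi=j(\cdot-y)e_i$. On each of them, $\mu_n(\cdot,y)$ converges to $\mu(\cdot,y)$ weakly in $L^2(J)$, and hence strongly. Dominated convergence now gives $\mu_n\to\mu$ in $L^2(Z)$. Since $S_\eps w_n\rightharpoonup S_\eps w$ in $L^2$,
\[
 \int_0^Tm_n(t;Aw_n(t))\dd t\to\int_0^Tm(t;Aw(t))\dd t .
\]

\emph{Step 3: Conclusion.} By Step~2, \eqref{eq:interp} and \eqref{eq:A}, the upper limit of the absolute difference of the two sides of \eqref{eq:norms} is at most $C\gamma(\kappa)+C_\kappa\eps$. Let $\eps\to0$ and then $\kappa\to0$.
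\end{proof}

\subsection{An estimate for the fluid load}
By a \emph{cylinder} we mean a set $Q=I\times B$ with compact closure in $[0,T)\times G$, where $I$ is a relatively open interval in $[0,T)$ and $B$ is an open disc. We call $h$ \emph{$\eps$-flat on $Q$} if
\[
 |h-c|\le\eps\ \text{ on }Q\quad\text{for some constant }c>3\eps .
\]
In this case $\overline Q\subset\cP_h$.

We use the Bogovski\u{\i} operator $\mathcal B$ of the disc \cite[Section~III.3]{Gal}. It is a linear integral operator that maps functions $\psi\in C_c^\infty(B)$ of mean zero to $C_c^\infty(B)^2$, with
\[
 \dv\mathcal B\psi=\psi,\qquad\|\mathcal B\psi\|_{W^{l+1,p}}\le C_{l,p}\|\psi\|_{W^{l,p}}\qquad(l\ge0,\ 1<p<\infty).
\]
The support of $\mathcal B\psi$ lies in the convex hull of $\supp\psi$ and a fixed compact subset of $B$.

\begin{lem}\label{lem:load}
Let $(u,h)$ be a weak solution of $(\mathrm P_\beta)$ with energy bound $E$, and let $h$ be $\eps$-flat on a cylinder $Q$. Let $\psi\in C_c(Q)\cap H^1(Q)$ satisfy $\int_B\psi(t)\dd x=0$ for all $t$, and $W(\lambda\nabla\psi)\in L^1(Q)$ for some $\lambda>0$. If $\beta>0$, assume also $\nabla^k\psi\in L^2(Q)$. Then
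\begin{equation}\label{eq:load}
 \Bigl|\int_Q\bigl(\sigma\cdot\nabla\psi+\beta\nabla^kh:\nabla^k\psi\bigr)\Bigr|
 \le2\nu\sqrt\eps\int_QD\,|\nabla\psi|+C\bigl(\|\psi\|_{L^\infty(Q)}+\|\dt\psi\|_{L^2(Q)}\bigr),
\end{equation}
where $C$ depends only on $Q$, $\eps$, $E$, $\nu$ and $\rho$.
\end{lem}

\begin{proof}
\emph{Step 1: Smooth $\psi$.} Let $q(t)=\mathcal B\psi(t)$, extended by zero. Then
\[
 \|q(t)\|_{L^\infty}+\|q(t)\|_{H^1}\le C\|\psi(t)\|_{L^\infty},\qquad \|\dt q\|_{L^2}\le C\|\dt\psi\|_{L^2}.
\]
Choose a smooth function $0\le X(z)\le1$ with $X=0$ for $z\le c-3\eps$, $X=1$ for $z\ge c-2\eps$, and $\eps|X'|+\eps^2|X''|\le C$. The field $\xi=-X'q$ belongs to $\cD(h)$, and
\[
 \varphi=\cL\xi=(-X'q,\,X\psi),\qquad\cT\xi=\psi .
\]
We estimate the right-hand side of \eqref{eq:weak}. The terms with time derivatives are bounded by $C\|\dt\psi\|_{L^2}$, and the initial terms by $C\|\psi\|_{L^\infty}$.

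In the viscous term, all entries of $\nabla\varphi$ except $\nabla_x\varphi_3=X\nabla\psi$ are bounded in $L^2$ by $C\|\psi\|_{L^\infty}$. Inside the fluid, $X\nabla\psi$ is supported in the layer $c-3\eps\le z<h$, whose thickness is at most $4\eps$. The Cauchy--Schwarz inequality in $z$ gives
\[
 \nu\int_{\cO_h}|\nabla u|\,X|\nabla\psi|\le2\nu\sqrt\eps\int_QD\,|\nabla\psi| .
\]

In the convective term, we integrate by parts at a fixed time. This is allowed because $\xi$ has compact support in $\Omega_h$, $w\in H^1_0(\Omega_h)^2$ by Lemma~\ref{lem:shift}, and $u\in H^1(\Omega_h)^3$. We obtain
\[
 \int_{\Omega_h}u\otimes u:\nabla\varphi
 =-\int_{\Omega_h}\bigl((u\cdot\nabla)w\bigr)\cdot\xi-\int_{\Omega_h}X\psi\dv_x(u_3w)+\int_{\Omega_h}X'\psi\,u_3^2 .
\]
This is at most $C\|\psi\|_{L^\infty}\|u\|_{L^2(\Omega_h)}\|u\|_{H^1(\Omega_h)}$ in absolute value. Integration over $I$ and \eqref{eq:energy} complete the proof for smooth $\psi$.

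\emph{Step 2: General $\psi$.} Reflect $\psi$ evenly in time if $0\in I$, and denote space-time mollification at scale $\kappa$ by a superscript $\kappa$. For small $\kappa$, Step~1 applies to $\psi^\kappa$. Only the term containing $\sigma$ needs comment as $\kappa\to0$. By \eqref{eq:fenchel} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \lambda|\sigma\cdot\nabla\psi^\kappa|\le W^*(\sigma)+\bigl(W(\lambda\nabla\psi)\bigr)^\kappa .
\end{equation}
The right-hand side converges in $L^1(Q)$. Hence $\sigma\cdot\nabla\psi^\kappa\to\sigma\cdot\nabla\psi$ in $L^1(Q)$ by Vitali's theorem.
\end{proof}

\begin{remark}\label{rem:adm}
Below, we always have $\nabla\psi=\alpha\nabla h+b$ with bounded $\alpha\ge0$ and $b$. If $2\lambda\alpha\le1$, convexity gives $W(\lambda\nabla\psi)\le\frac12W(\nabla h)+\frac12W(2\lambda b)$. So the integrability condition in Lemma~\ref{lem:load} is satisfied.
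\end{remark}

\subsection{Weak compactness for the membrane stress}
For rapidly growing $W$, the energy does not bound $\sigma$ even in $L^1$. The required bound comes from the equation.

\begin{lem}\label{lem:stress}
Let $(u,h)$ be a weak solution of $(\mathrm P_\beta)$ with energy bound $E$, let $h$ be $\eps$-flat on a cylinder $Q$, and let $K\subset Q$ be compact. Then $\int_KW^*(\sigma)\le C$, where $C$ depends only on $K$, $Q$, $\eps$, $E$, $\nu$, $\rho$ and $W$. In particular, it is independent of $\beta\in[0,1]$.
\end{lem}

\begin{proof}
Choose $0\le\chi\in C_c^\infty(I)$ and a disc $B'\Subset B$ with $K\subset\{\chi=1\}\times B'$. Let $g$ be smooth on $\overline B$, with $|g|\le2\eps$, $g=2\eps$ on $B'$ and $g=-2\eps$ near $\partial B$. Let $H\in C^\infty(\R)$ satisfy $H=0$ on $(-\infty,0]$, $0\le H'\le1$, and $H'=1$ on $[\eps,\infty)$. On $Q$, define
\[
 f_\pm=g\pm(h-c),\qquad A_\pm(t)=\int_BH(f_\pm)\dd x,\qquad
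 \psi=\chi\Bigl(\frac{H(f_+)}{A_+}-\frac{H(f_-)}{A_-}\Bigr).
\]
We have $|f_\pm|\le3\eps$ on $B$, $f_\pm\ge\eps$ on $B'$, and $f_\pm<0$ near $\partial B$. Hence
\[
 0<H(\eps)|B'|\le A_\pm\le H(3\eps)|B|,\qquad|\dot A_\pm|\le C\|\dt h\|_{L^2(\T)}.
\]
Thus $\psi$ has compact support in $Q$ and mean zero, and $\|\psi\|_{L^\infty}+\|\psi\|_{H^1(Q)}\le C$ by \eqref{eq:energy} and \eqref{eq:superquad}. If $\beta>0$, the Moser estimate for compositions with bounded functions gives $\|\psi(t)\|_{H^k}\le C(1+\|\nabla^kh(t)\|_{L^2})$. Therefore $\beta|\int_Q\nabla^kh:\nabla^k\psi|\le C$. Lemma~\ref{lem:load} now yields $\int_Q\sigma\cdot\nabla\psi\le C$.

The slope $\nabla h$ enters both parts of $\nabla\psi$ with the same sign:
\[
 \nabla\psi=\chi\sum_\pm\frac{H'(f_\pm)}{A_\pm}(\nabla h\pm\nabla g).
\]
By \eqref{eq:fenchel}, $\sigma\cdot(\nabla h\pm\nabla g)\ge\frac12W^*(\sigma)-\frac12W(2\nabla g)$. Since $W^*\ge0$ and $\chi H'(f_\pm)=1$ on $K$, the claim follows.
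\end{proof}

\section{Passing to the limit}\label{sec:limit}

We will use repeatedly that if $h_n\to h$ locally uniformly, then each $\xi\in\cD(h)$ belongs to $\cD(h_n)$ for large $n$. The results of the last two sections are applied on bounded time intervals and combined by a diagonal argument.

\subsection{Removing the convolution}

\begin{lem}\label{lem:beta}
Let $k=3$ and $\beta\in(0,1]$, and let the data satisfy \eqref{eq:data} with $h_0$ smooth. Then $(\mathrm P_\beta)$ has a weak solution on $[0,\infty)$ with energy bound $E_0$.
\end{lem}

\begin{proof}
Let $(u_n,V_n,h_n)$ be given by Proposition~\ref{prop:reg} for a sequence $\delta_n\to0$. Since $\|\zeta_n\|_{L^2}\le\|V_n\|_{L^2}$, estimate \eqref{eq:regenergy} shows that $(u_n,h_n)$ is a bounded sequence on every bounded time interval. Lemma~\ref{lem:weakconv} gives a limit $(u,h)$ satisfying Definition~\ref{def:weak}(a) and (b) with $E=E_0$. The $h_n(t)$ are bounded in $H^3(\T)$, which embeds compactly into $C^1(\T)$. Hence $W'(\nabla h_n)\to W'(\nabla h)$ locally uniformly, and (c) holds.

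Let $\xi\in\cD(h)$, and put $\varphi_n=\cL R_{\delta_n}\xi$ and $\psi=\cT\xi$. For large $n$, estimate \eqref{eq:res} applies, and $h_n$ is bounded away from zero on the support of $R_{\delta_n}\psi$. The barrier therefore contributes $O(\delta_n)$ to $N(\varphi_n,\psi)$, and $N(\varphi_n,\psi)$ is bounded in $L^1$ in time. By \eqref{eq:res}, the functions
\[
 \tilde m_n(t)=\int_{\Omega_{h_n(t)}}u_n\cdot\varphi_n+\rho\int_\T V_n\psi
\]
differ by $O(\delta_n)$, uniformly in time, from a bounded sequence in $W^{1,1}_{\rm loc}$. By the symmetry of $R_{\delta_n}$,
\[
 \tilde m_n(t)-m_n(t;\xi(t))=\int_{\Omega_{h_n(t)}}u_n\cdot\cL(R_{\delta_n}\xi-\xi)+\rho\int_\T V_n(\psi-R_{\delta_n}\psi)\to0
\]
uniformly in time. Given $J$ and a field as in (M), we apply this to the product of that field with a time cutoff equal to one on $J$. As $W^{1,1}(J)$ embeds compactly into $L^2(J)$, condition (M) holds.

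Proposition~\ref{prop:comp} now gives $\one_nu_n\to\one_{\cO_h}u$ in $L^2$, so the convective term converges. The sequences $V_n$ and $R_{\delta_n}V_n=\zeta_n$ have the same weak limit $\dt h$. Moreover, $\varphi_n\to\cL\xi$ in $C^1$ and $\nabla^3h_n\rightharpoonup\nabla^3h$ in $L^2$. Evaluating \eqref{eq:res} at a time beyond the support of $\xi$ and letting $n\to\infty$, we obtain \eqref{eq:weak}.
\end{proof}

\subsection{Removing the higher-order term}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Lemma~\ref{lem:weakconv} provides a limit $(u,h)$ satisfying (i) and Definition~\ref{def:weak}(a), (b) with $\beta=0$. The limit data satisfy \eqref{eq:data}, and $E_0\le E$ by lower semicontinuity. Let $\sigma_n=W'(\nabla h_n)$.

\emph{Step 1: Weak convergence of the stress.} Let $(t_0,x_0)\in\cP_h$, $c=h(t_0,x_0)$ and $0<\eps<c/3$. There is a cylinder containing $(t_0,x_0)$ on which $|h-c|\le\eps/2$. For large $n$, the function $h_n$ is $\eps$-flat on it. By Lemma~\ref{lem:stress}, $\limsup_n\int_KW^*(\sigma_n)<\infty$ for each compact $K\subset\cP_h$. Since $W^*$ is superlinear, the theorems of de la Vall\'ee Poussin and Dunford--Pettis give a subsequence with
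\[
 \sigma_n\rightharpoonup\bar\sigma\quad\text{weakly in }L^1_{\rm loc}(\cP_h).
\]
By lower semicontinuity, $W^*(\bar\sigma)\in L^1_{\rm loc}(\cP_h)$.

\emph{Step 2: Strong convergence of the velocities.} Let $J$ and $\xi$ be as in (M). For large $n$, \eqref{eq:weak} gives
\[
 \frac{\mathrm d}{\mathrm dt}m_n(t;\xi)=\int_{\Omega_{h_n}}(u_n\otimes u_n-\nu\nabla u_n):\nabla\cL\xi
 -\int_\T\bigl(\sigma_n\cdot\nabla\cT\xi+\beta_n\nabla^kh_n:\nabla^k\cT\xi\bigr)
\]
in the sense of distributions on the interior of $J$. By \eqref{eq:energy} and Step~1, $m_n(\cdot;\xi)$ is bounded in $W^{1,1}(J)$. Thus (M) holds, and Proposition~\ref{prop:comp} proves (ii). Since $\beta_n\|\nabla^kh_n(t)\|_{L^2}\le C\beta_n^{1/2}$, we can pass to the limit in \eqref{eq:weak}. We obtain \eqref{eq:weak} with $\beta=0$ and with $\bar\sigma$ in place of $\sigma$.

\emph{Step 3: The key inequality.} We claim that for every $0\le\theta\in C_c^\infty(\cP_h)$,
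\begin{equation}\label{eq:minty}
 \limsup_{n\to\infty}\iint\theta\,\sigma_n\cdot\nabla h_n\le\iint\theta\,\bar\sigma\cdot\nabla h .
\end{equation}
Fix $\eps>0$ with $3\eps<\min_{\supp\theta}h$. As in Step~1, cover $\supp\theta$ by finitely many cylinders $Q_j=I_j\times B_j$ on which $h$, and $h_n$ for large $n$, are $\eps$-flat. Write $\theta=\sum_j\theta_j$ with $0\le\theta_j\in C_c^\infty(Q_j)$, and choose $b_j\in C_c^\infty(B_j)$ with integral one. For $\kappa>0$, set
\[
 f_n=h_n-R_\kappa h,\qquad\psi_{n,j}=\theta_jf_n-b_j\int_\T\theta_jf_n\dd x .
\]
These functions are admissible in Lemma~\ref{lem:load} by Remark~\ref{rem:adm}. All norms below are taken over a fixed set $[0,T']\times\T$, $T'<T$, that contains the cylinders. By (i) and (ii),
\begin{equation}\label{eq:ekappa}
 \lim_{n\to\infty}\bigl(\|f_n\|_{L^\infty}+\|\dt f_n\|_{L^2}\bigr)
 =\|h-R_\kappa h\|_{L^\infty}+\|\dt h-R_\kappa\dt h\|_{L^2}=:e(\kappa),
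\end{equation}
and $e(\kappa)\to0$ as $\kappa\to0$. This is where the strong convergence of the membrane velocity enters.

Let $C_\eps$ denote constants that may depend on $\eps$ and on the covering, but not on $n$ or $\kappa$. We have
\[
 |\psi_{n,j}|+|\nabla\psi_{n,j}-\theta_j\nabla f_n|\le C_\eps\|f_n\|_{L^\infty},\qquad
 \|\dt\psi_{n,j}\|_{L^2}\le C_\eps\bigl(\|f_n\|_{L^\infty}+\|\dt f_n\|_{L^2}\bigr),
\]
and $\|\sigma_n\|_{L^1(Q_j)}\le C_\eps$ for large $n$ by Step~1. If $\beta_n>0$, write $\nabla^k\psi_{n,j}=\theta_j\nabla^kh_n+r_{n,j}$. Interpolation between $L^2$ and $H^k$ gives
\[
 \|r_{n,j}(t)\|_{L^2(\T)}\le C_{\eps,\kappa}\bigl(1+\|h_n(t)\|_{H^{k-1}}\bigr)\le C_{\eps,\kappa}\,\beta_n^{-\frac12+\frac1{2k}} .
\]
Since $\theta_j\ge0$, it follows that
\[
 \beta_n\int_{Q_j}\nabla^kh_n:\nabla^k\psi_{n,j}\ge-C_{\eps,\kappa}\,\beta_n^{\frac1{2k}} .
\]
We insert $\psi_{n,j}$ into \eqref{eq:load} and sum over $j$. The result is
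\[
 \iint\theta\,\sigma_n\cdot\nabla f_n\le2\nu\sqrt\eps\iint\theta D_n|\nabla f_n|
 +C_\eps\bigl(\|f_n\|_{L^\infty}+\|\dt f_n\|_{L^2}\bigr)+C_{\eps,\kappa}\,\beta_n^{\frac1{2k}} .
\]
The integral on the right no longer involves the covering. By \eqref{eq:energy} and \eqref{eq:superquad}, it is bounded independently of $n$, $\kappa$ and $\eps$. Since $\nabla R_\kappa h$ is bounded, Step~1 and \eqref{eq:ekappa} give
\[
 \limsup_{n\to\infty}\iint\theta\,\sigma_n\cdot\nabla h_n\le\iint\theta\,\bar\sigma\cdot R_\kappa\nabla h+C\sqrt\eps+C_\eps e(\kappa).
\]
As in \eqref{eq:jensen}, $|\bar\sigma\cdot R_\kappa\nabla h|\le W^*(\bar\sigma)+R_\kappa(W(\nabla h))$. So Vitali's theorem allows us to let $\kappa\to0$. Letting $\eps\to0$ afterwards proves \eqref{eq:minty}.

\emph{Step 4: Identification of the stress.} We have $\sigma_n\cdot\nabla h_n=W(\nabla h_n)+W^*(\sigma_n)$, and by weak lower semicontinuity
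\begin{equation}\label{eq:lsc}
 \iint\theta W(\nabla h)\le\liminf_{n\to\infty}\iint\theta W(\nabla h_n),\qquad
 \iint\theta W^*(\bar\sigma)\le\liminf_{n\to\infty}\iint\theta W^*(\sigma_n).
\end{equation}
Together with \eqref{eq:minty}, this gives
\[
 \iint\theta\bigl(W(\nabla h)+W^*(\bar\sigma)-\bar\sigma\cdot\nabla h\bigr)\le0 .
\]
The integrand is nonnegative, so it vanishes a.e. By \eqref{eq:fenchel}, $\bar\sigma=W'(\nabla h)$ a.e.\ in $\cP_h$. This proves (iii) and Definition~\ref{def:weak}(c), (d).

\emph{Step 5: Strictly convex energies.} By \eqref{eq:minty}, \eqref{eq:lsc} and Step~4, we have $\iint\theta W(\nabla h_n)\to\iint\theta W(\nabla h)$. Let
\[
 \Gamma(a,b)=W(a)+W(b)-2W\bigl(\tfrac{a+b}2\bigr)\ge0 .
\]
Lower semicontinuity, applied to $(\nabla h_n+\nabla h)/2$, shows that $\iint\theta\,\Gamma(\nabla h_n,\nabla h)\to0$. For fixed $b$, the function $\Gamma(\cdot,b)$ is continuous, positive away from $b$, and nondecreasing along rays from $b$. Hence $\nabla h_n\to\nabla h$ locally in measure on $\cP_h$. By \eqref{eq:superquad}, $|\nabla h_n|^2$ is equi-integrable, so the convergence holds in $L^2_{\rm loc}(\cP_h)$.
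\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_{0,n}=R_{1/n}h_0$. These functions are smooth and nonnegative, they converge uniformly to $h_0$, and $\int_\T W(\nabla h_{0,n})\le\int_\T W(\nabla h_0)$ by Jensen's inequality. Choose $\beta_n\in(0,1/n]$ with $\beta_n\|\nabla^3h_{0,n}\|_{L^2}^2\le1/n$. Let $u_{0,n}=\one_{\Omega_{h_{0,n}}}u_0$ and $\zeta_{0,n}=\zeta_0$. Lemma~\ref{lem:beta} gives global weak solutions of $(\mathrm P_{\beta_n})$ with energy bound $E_0+1/n$. Theorem~\ref{thm:stab} with $k=3$ then gives a global weak solution of $(\mathrm P_0)$ with energy bound $E_0$.

Assertion (i) follows from the second estimate in \eqref{eq:modulus}, by choosing first $r$ and then $t$ small.

For (ii), let $U(t)=(\one_{\Omega_{h(t)}}u(t),\dt h(t))$ and $U_0=(u_0,\zeta_0)$. We use the $L^2$ scalar product with weight $\rho$ on the second component, and take all limits as $t\to0$ outside a null set. By \eqref{eq:energy} and the lower semicontinuity of $\cE_0$, we have $\limsup\|U(t)\|\le\|U_0\|$. For $\xi\in C_c^\infty(\Omega_{h_0})^2$, put $U_\xi=(\one_{\Omega_{h_0}}\cL\xi,\cT\xi)$. Testing \eqref{eq:weak} with products of $\xi$ and functions of time gives $m(t;\xi)\to\langle U_0,U_\xi\rangle$. Moreover, $m(t;\xi)-\langle U(t),U_\xi\rangle\to0$, because $|\Omega_{h(t)}\setminus\Omega_{h_0}|\to0$. By compatibility, $U_0$ is the limit of a sequence of such $U_\xi$. Hence $\langle U(t),U_0\rangle\to\|U_0\|^2$, and therefore $\|U(t)-U_0\|\to0$.
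\end{proof}

\section{Conclusions}\label{sec:concl}

For a flat wall with transverse displacement, a three-dimensional Navier--Stokes fluid can be coupled to a nonlinear membrane with no bending term and no structural damping. Weak solutions exist for all times and all finite-energy data, and they describe the limit of vanishing bending stiffness. The convolution of the geometry is needed only to build approximate solutions. In the limit, viscosity makes the membrane velocity compact, and Lemma~\ref{lem:load} turns this into convergence of the nonlinear stress.

Three questions are left open. The first is the linear wave equation, $W(a)=|a|^2/2$. Finite energy then no longer implies continuity of the interface, on which both Proposition~\ref{prop:comp} and Lemma~\ref{lem:load} rest. The second concerns curved walls such as the cylinder of \cite{MC15}, for which the Koiter membrane energy loses convexity in the slope under compression. The third is whether contact actually occurs. Our solutions continue through it if it does, but we prescribe no impact law and make no claim of uniqueness.

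\end{document}
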